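\documentclass[11pt,fleqn,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\DD}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\ini}{\mathop{\rm in}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf
Finiteness and linearity of generalized symmetries\\ of linear differential equations
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
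We study arbitrary determined linear systems of differential equations with analytic coefficients,
without restrictions on their order, their symbol or the number of variables.
We prove that the linear generalized symmetries of bounded order of such a system form a finite-dimensional space
unless the system and its adjoint have a common hidden parameter.
For scalar evolution equations, for strongly irreducible equations
and for all second-order equations in at least three variables,
finiteness fails exactly when one of the independent variables is a mere parameter in suitable coordinates.
We also prove that a determined linear system has a nonlinear generalized symmetry
if and only if it and its adjoint have Darboux integrals along the same vector field.
The proofs rest on a Newton--Puiseux construction of high-frequency phases for overdetermined systems.
Finally, we show that no algorithm decides whether
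the generalized symmetries of a linear system are generated by its Lie symmetries.
}\par\vspace{4mm}

\section{Introduction}

Generalized symmetries of linear differential equations underlie separation of variables,
the generation of solutions and the construction of conservation laws~\cite{mill,olve}.
Their complete descriptions are known for individual equations, such as
the Laplace equation~\cite{east,shap},
the (1+1)-dimensional Klein--Gordon and heat equations~\cite{kovaH,opan}
and the Kolmogorov equation $u_t+xu_y=u_{xx}$~\cite{PKP}.
These descriptions have two features in common.
The first is \emph{finiteness}: for each~$k$, the linear symmetries of order at most~$k$ form a finite-dimensional space~$\Lambda^k$.
The second is \emph{linearity}: every generalized symmetry is linear up to the superposition of solutions.
Neither is automatic, since the equation $u_{xy}=0$ admits the symmetries $F(x,u_x)\p_u$ with arbitrary~$F$.

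Shapovalov and Shirokov~\cite{shap} proved that finiteness implies linearity,
and they excluded nonlinear symmetries for nonparabolic second-order equations in more than two variables.
The standard approach to computing symmetry algebras of linear systems, which is summarized in~\cite[Section~6]{PKP},
therefore begins with a proof of finiteness.
This step has been carried out case by case, and it is hard in the presence of multiple characteristics.
For the Kolmogorov equation, D.R.~Popovych, Koval and R.O.~Popovych~\cite{PKP} obtained finiteness
only after finding all linear symmetries explicitly.
Among other general results are the linearity of Lie symmetries of scalar linear partial differential equations
of order at least two~\cite{blum}
and the fact that conservation laws of (1+1)-dimensional linear evolution equations of order at least two
are at most quadratic~\cite{poposerg}.
For hyperbolic second-order equations in the plane, symmetries with arbitrary functions are known to be tied
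to Darboux integrability and to the termination of the Laplace sequence~\cite{ande,gubb,soko}.

In the present paper, we treat finiteness and linearity for all determined linear systems $Lu=0$ with analytic coefficients.
Two obstructions appear.
Both concern a linear differential function $v=Qu$ that does not vanish identically on solutions.
If $v$ satisfies an equation in which a function~$f$ of the independent variables is only a parameter,
then we call $f$ a hidden parameter of the system.
If $v$ satisfies an equation $Xv=0$ with a vector field $X\ne0$, then $v$ is an integral along~$X$ in the sense of Darboux.
The main results are the following.
\begin{enumerate}\itemsep=0ex
\item
All the spaces $\Lambda^k$ are finite-dimensional unless the system and its adjoint have a common hidden parameter
(Theorem~\ref{thm:Finite}).
For strongly irreducible equations of any order, which include all scalar evolution equations,
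and for all scalar second-order equations in at least three variables,
finiteness holds if and only if no nonconstant function commutes with~$L$
(Theorems~\ref{thm:Irreducible} and~\ref{thm:SecondOrder}).
For these equations, a computation in order zero thus settles all orders.
\item
A nonlinear generalized symmetry exists if and only if the system and its adjoint have integrals along the same vector field.
A nonlinear cosymmetry exists if and only if the system has an integral (Theorem~\ref{thm:Nonlinear}).
\item
It was asked in~\cite[Section~6]{PKP} for necessary and sufficient conditions under which
the generalized symmetries of a linear system are generated by its Lie symmetries.
No algorithmically verifiable conditions of this kind exist,
even within one class of evolution systems that depends polynomially on a single integer (Theorem~\ref{thm:Undecidable}).
\end{enumerate}

The idea behind the first two results is as follows.
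If the determining system for symmetries of bounded order has infinitely many independent solutions,
then it has a rapidly oscillating formal solution with a phase $\lambda f+\lambda^{s_1}f_1+\cdots$, $1>s_1>\cdots$.
In the limit $\lambda\to\infty$, the amplitude of the corresponding symmetry satisfies equations in which $f$ is a parameter.
Formal solutions of this form were constructed by Grigoriev~\cite{grig} for systems in two independent variables.
In more variables the eikonal equations are overdetermined,
and we derive their compatibility at each step from Gabber's involutivity theorem~\cite{gabb}.
The handling of initial forms is adapted from tropical geometry~\cite[Chapter~2]{macl}.
That a limit along an unbounded curve acquires a stabilizer is an idea familiar from~\cite{pete}.
The third result uses the known encoding of Diophantine equations by Euler operators~\cite{adle,dene}.

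The structure of the paper is the following.
Section~\ref{sec:Modules} translates the problems into the language of modules.
The phases are constructed in Section~\ref{sec:Phases} and applied to tensor products of modules in Section~\ref{sec:Products}.
The general theorems on symmetries are proved in Section~\ref{sec:GenSyms}
and made explicit for particular classes of equations in Section~\ref{sec:Classes}.
Section~\ref{sec:Generation} deals with generation by Lie symmetries,
and Section~\ref{sec:Conclusion} discusses what remains open.

\section{Linear systems and their modules}\label{sec:Modules}

Let $\LL$: $Lu=0$ be a homogeneous linear system for $u=(u^1,\dots,u^m)$
whose coefficients are holomorphic functions of $x=(x_1,\dots,x_n)$ in a domain $\Omega\subseteq\mathbb C^n$.
For real-analytic coefficients, $\Omega$ is a complex neighborhood of the real domain.
The formally adjoint system is denoted by $\LL^\dag$: $L^\dag u=0$.
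We call $\LL$ \emph{determined} if the matrix~$L$ is square and invertible
over the skew field of fractions of the ring of differential operators with meromorphic coefficients.
Nonzero scalar equations, evolution systems and systems of Kovalevskaya form are determined,
and so is the adjoint of a determined system.
Below, $\LL$ and~$\tilde\LL$ are determined systems with the same independent variables.

After a proper analytic subset of~$\Omega$ is discarded,
the variables~$x$ and the parametric derivatives~$u_I$ with respect to a Janet basis of~$\LL$
are coordinates on the infinite prolongation of~$\LL$.
A \emph{substitution} from $\LL$ to~$\tilde\LL$ is a tuple~$\eta$ of locally defined functions of~$x$ and finitely many~$u_I$
such that $\tilde L\eta=0$, where $\tilde L$ acts by total derivatives.
These functions are holomorphic or, in the real case, smooth.
The characteristics of \emph{generalized symmetries} and the \emph{cosymmetries} of~$\LL$, taken modulo trivial ones,
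are the substitutions from~$\LL$ to~$\LL$ and to~$\LL^\dag$, respectively.
A substitution is \emph{nonlinear} if one of its second derivatives with respect to the~$u_I$ does not vanish identically.
Otherwise it is locally the sum of a \emph{linear} substitution $\sum_Ic_I(x)u_I$ and a solution of~$\tilde\LL$.
Let $\Lambda^k(\LL,\tilde\LL)$ be the space of germs at a point of linear substitutions of order at most~$k$ with analytic coefficients,
and let $\Lambda^k:=\Lambda^k(\LL,\LL)$.
We say that such a space is finite-dimensional if it is so at every point.

\begin{definition}\label{def:Main}
A \emph{parameter} of a scalar differential operator~$P$ is a nonconstant function~$f$ with $[P,f]=0$.
Let $v=\sum_Ic_I(x)u_I$ be a nonzero scalar linear differential function.
If $Pv=0$ on solutions of~$\LL$ for an operator $P\ne0$ with a parameter~$f$, then $f$ is a \emph{hidden parameter} of~$\LL$.
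If $Xv=0$ on solutions of~$\LL$ for a vector field $X=\sum_iX^i(x)\p_i\ne0$, then $v$ is an \emph{integral of~$\LL$ along~$X$}.
All these objects need only be holomorphic in some subdomain of~$\Omega$.
\end{definition}

If a parameter of~$P$ is taken as one of the coordinates, then $P$ contains no derivatives with respect to it.
For $n\geqslant2$, an integral along~$X$ makes every first integral of~$X$ a hidden parameter.

Let $K$ be a differentially closed field with the commuting derivations $\p_1,\dots,\p_n$
that contains the field~$K_0$ of meromorphic functions on~$\Omega$, see~\cite{mcgr}.
A finite system of algebraic differential equations and inequations over a differential subfield of~$K$
has a solution in~$K$ whenever it has one in some differential extension of this subfield.
Conversely, by Seidenberg's embedding theorem~\cite{pavl,seid}, such a system over~$K_0$ that is solvable in~$K$
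has a holomorphic solution in a subdomain of~$\Omega$.
Hence the objects in Definition~\ref{def:Main} exist if and only if they exist with coefficients in~$K$.

A \emph{frame} is a tuple $\delta=(\delta_1,\dots,\delta_\nu)$
that can be completed to a basis of $K\p_1+\dots+K\p_n$ consisting of commuting derivations.
The field~$K$ is differentially closed with respect to any such basis,
because a change of basis does not change its differential extensions.
In order to argue by induction, we work with the ring $\DD=K[\delta_1,\dots,\delta_\nu]$ of an arbitrary frame.
Whenever a system~$\LL$ is involved, the frame is $(\p_1,\dots,\p_n)$.
Modules are left modules, and tensor products are taken over~$K$, with $\delta_i$ acting by the Leibniz rule.

Let a module~$T$ be generated by $b_1,\dots,b_p$.
For large~$k$, the dimension of the $K$-span of the elements $\delta^\alpha b_j$ with $|\alpha|\leqslant k$
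is a polynomial $ek^d/d!+\cdots$.
Its degree $d(T):=d$ and the multiplicity~$e$ do not depend on the generators, and we set $d(0):=-1$.
In a short exact sequence, the degree of the middle term is the maximum of the other two,
and the multiplicities in this degree add up~\cite{bjor}.
A nonzero module~$T$ is \emph{critical} if $d(T/T')<d(T)$ for every submodule $T'\ne0$.
Every nonzero module contains a critical one,
namely any nonzero cyclic submodule with lexicographically least pair $(d,e)$.

\begin{lemma}\label{lem:Separation}
If $T$ is a finitely generated $\DD$-module and $0\ne b\in T$, then $g(b)\ne0$ for some $g\in\Hom_\DD(T,K)$.
\end{lemma}

\begin{proof}
The module~$T$ embeds in the induced module over $K[\p_1,\dots,\p_n]$, so we can assume that $\nu=n$.
The inclusion of~$T$ in the fraction field of its symmetric algebra over~$K$
solves the finitely many equations and the inequation imposed on the values of~$g$ at the generators.
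\end{proof}

On the polynomial ring $K[\xi]=K[\xi_1,\dots,\xi_\nu]$ we use the Poisson bracket
$\{a,b\}=\sum_j(a_{\xi_j}\delta_jb-b_{\xi_j}\delta_ja)$, where $\delta_j$ acts on coefficients.
We write $\delta f:=(\delta_1f,\dots,\delta_\nu f)$.
The next lemma is an algebraic form of Jacobi's theorem on first-order systems in involution.

\begin{lemma}\label{lem:Jacobi}
Let $\mathfrak a$ be a proper radical ideal of~$K[\xi]$ with $\{\mathfrak a,\mathfrak a\}\subseteq\mathfrak a$.
Then $\delta f$ is a zero of~$\mathfrak a$ for some $f\in K$.
If the zero set of~$\mathfrak a$ has positive dimension, then one can take $\delta f\ne0$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a minimal prime of~$\mathfrak a$, and let $c\notin\mathfrak p$ lie in all other minimal primes.
For $a,b\in\mathfrak p$ we have $ca,cb\in\mathfrak a$ and $\{ca,cb\}\equiv c^2\{a,b\}\bmod\mathfrak p$,
so $\mathfrak p$ is closed under the bracket.
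It suffices to find $f$ in a differential extension of~$K$ such that $\delta f$ is a generic zero of~$\mathfrak p$.
Completing the frame and adding free variables~$\xi_j$, we can assume that $\nu=n$.

Let $(H_1,\dots,H_n)$ be a generic zero, numbered so that $H_1,\dots,H_e$ is a transcendence basis.
Take independent variables $f_\alpha$, $\alpha\in\mathbb N_0^e$, identify those with $|\alpha|=1$ with $H_1,\dots,H_e$,
and put $f:=f_0$.
We extend the derivations to the algebraic extension of $K(f_\alpha)$ generated by all~$H_j$.
For $i\leqslant e$, let $\delta_i$ raise the $i$th index of~$f_\alpha$ by one,
and for $j>e$ let $\delta_jf_\alpha:=\delta^\alpha H_j$.
Then $\delta f=H$, and $\delta_1,\dots,\delta_e$ commute with all~$\delta_j$.
It remains to show that $\omega_{jk}:=[\delta_j,\delta_k]f=\delta_jH_k-\delta_kH_j$ vanishes for $j,k>e$.
Differentiating the equalities $a(H)=b(H)=0$ for $a,b\in\mathfrak p$, we obtain
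\[
0=\{a,b\}(H)=-\sum_{j,k>e}a_{\xi_j}(H)\,b_{\xi_k}(H)\,\omega_{jk}.
\]
Taking for $a$ and~$b$ the minimal polynomials of $H_j$ and~$H_k$ over $K(H_1,\dots,H_e)$,
with denominators cleared, gives $\omega_{jk}=0$.
\end{proof}

The module of the system~$\LL$ is $M:=\DD^m/\DD^mL$.
It consists of the linear differential functions on~$\LL$ with coefficients in~$K$, and the~$u_I$ form its basis over~$K$.
The modules of $\LL^\dag$ and~$\tilde\LL$ are denoted by $M^\dag$ and~$\tilde M$.

\begin{lemma}\label{lem:Pure}
Every nonzero submodule $T$ of~$M$ satisfies $d(T)=n-1$.
\end{lemma}

\begin{proof}
Since $\LL$ is determined, $d(M)<n$ and the sequence $0\to\DD^m\to\DD^m\to M\to0$ is exact.
We have ${\rm Ext}^i_\DD(T,\DD)=0$ for $i<n-d(T)$ \cite[Chapter~2]{bjor}.
Thus $d(T)\leqslant n-2$ implies $\Hom_\DD(T,M)=0$.
\end{proof}

If $w=\sum_ja_j\otimes b_j$ with linearly independent~$a_j$, we call the~$b_j$ \emph{coefficients} of~$w$.
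Their span depends only on~$w$.
A tuple $\eta\in(M\otimes T)^{\tilde m}$ is regarded as an element of $M^{\tilde m}\otimes T$.
If $\tilde L\eta=0$, then the components of~$\eta$ generate a quotient of~$\tilde M$, and hence
\begin{gather}\label{eq:DimEta}
d(\DD\eta)\leqslant n-1.
\end{gather}

\begin{lemma}\label{lem:Transfer}
{\rm(i)} If $\Lambda^k(\LL,\tilde\LL)$ is infinite-dimensional, then there are a finitely generated module~$T$ with $d(T)\geqslant1$
and a tuple $\eta\in(M\otimes T)^{\tilde m}$ with $\tilde L\eta=0$ whose coefficients generate~$T$.

{\rm(ii)} If there is a nonlinear substitution from~$\LL$ to~$\tilde\LL$,
then $\tilde L\eta=0$ for some nonzero $\eta\in(M\otimes M)^{\tilde m}$.
\end{lemma}

\begin{proof}
(i) The coefficients~$c_I$ of a linear substitution of order at most~$k$
are the solutions of a finite homogeneous linear system over~$K_0$.
Let $T$ be the module of this determining system, and let $\eta:=\sum_Iu_I\otimes c_I$.
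The relations of~$T$ say exactly that $\tilde L\eta=0$.
The dimension of the solution space is at most $\dim_KT$, so $d(T)\geqslant1$.

(ii) Let $\chi$ be a nonlinear substitution.
The coefficients of the total derivatives on~$\LL$ are linear in the~$u_I$.
Differentiating the equation $\tilde L\chi=0$ twice with respect to these variables,
we see that on any formal solution of~$\LL$ the functions $c_{IJ}=\chi_{u_Iu_J}$
satisfy the finite linear system $\tilde L\sum_{I,J}c_{IJ}\,u_I\otimes u_J=0$.
Every point of the infinite prolongation is a formal solution,
so this system has a nonzero solution in formal power series.
Its module is therefore nonzero, and Lemma~\ref{lem:Separation} gives a nonzero solution in~$K$.
\end{proof}

\begin{lemma}\label{lem:Adjoint}
Let $\eta\in(M\otimes T)^m$ satisfy $L\eta=0$.
Then there is $\eta^\dag\in(M^\dag\otimes T)^m$ with $L^\dag\eta^\dag=0$
such that the submodule $T'\subseteq T$ generated by the coefficients of~$\eta^\dag$ contains those of~$\eta$.
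\end{lemma}

\begin{proof}
Operators $\sum_\alpha b_\alpha\p^\alpha$ with $b_\alpha\in T$ can be composed with elements of~$\DD$ on both sides
and have formal adjoints.
Represent $\eta$ by an $m\times m$ matrix~$Q$ of such operators.
Then $LQ=Q'L$ for another such matrix~$Q'$, whence $L^\dag Q'^\dag=Q^\dag L^\dag$.
Let $\eta^\dag$ be the class of~$Q'^\dag$.
Modulo~$T'$ we have $Q'^\dag=SL^\dag$ for some~$S$, and so $L(Q-S^\dag L)=0$.
Some left multiple of~$L$ is a nonzero scalar operator,
and composition with such an operator is injective, as one sees from principal symbols.
Therefore $Q=S^\dag L$, that is, $\eta=0$ modulo~$T'$.
\end{proof}

\section{High-frequency phases}\label{sec:Phases}

Let $F$ be the fraction field of the ring of finite sums $\sum_sc_s\lambda^s$ with $c_s\in K$ and $s\in\mathbb R$,
where $\delta_i\lambda^s=0$.
Every nonzero $a\in F$ has a degree $\deg a\in\mathbb R$ in~$\lambda$ and a leading coefficient ${\rm lc}\,a\in K$.
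Put $\DD_F:=F[\delta_1,\dots,\delta_\nu]$.
For $s\geqslant0$ and a nonzero $P=\sum a_{j\alpha}\delta^\alpha e_j\in\DD_F^p$, define
\[
\deg_sP:=\max_{j,\alpha}\big(\deg a_{j\alpha}+s|\alpha|\big),\qquad
\ini_sP:=\sum({\rm lc}\,a_{j\alpha})\,\xi^\alpha e_j\in K[\xi]^p,
\]
where the sum is over the terms at which the maximum is attained.
For an $F$-subspace~$W$, the forms $\ini_sP$ with $P\in W$, together with zero, constitute a $K$-subspace $\ini_sW$.
If $W$ is finite-dimensional, then
\begin{gather}\label{eq:DimIn}
\dim_K\ini_sW=\dim_FW.
\end{gather}
Indeed, in the basis $\lambda^{-s|\alpha|}\delta^\alpha e_j$, Gaussian elimination with pivots of maximal degree
gives a basis of~$W$ whose matrix has entries of nonpositive degree and contains an identity submatrix of full size.
If $W$ is a $\DD_F$-submodule, then $\ini_sW$ is a $K[\xi]$-submodule for $s>0$.
For $s=0$ we write $\delta$ instead of~$\xi$, and $\ini_0W$ is a $\DD$-submodule of~$\DD^p$.

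For $\varphi\in F$, let $P\mapsto P^\varphi={\rm e}^{-\varphi}P{\rm e}^\varphi$ be the automorphism of~$\DD_F$
that fixes~$F$ and sends $\delta_i$ to $\delta_i+\delta_i\varphi$.
Given a module $T=\DD^p/J$, we set
\[
J^\varphi:=(FJ)^\varphi,\qquad V(\varphi,s):=\ini_sJ^\varphi,\qquad
h_{\varphi,s}(k):=\dim_KK[\xi]^p_{\leqslant k}\big/V(\varphi,s)_{\leqslant k}.
\]
The subscript $\leqslant k$ selects the elements of degree, or order, at most~$k$.
The pair $(\varphi,s)$ is called \emph{admissible} if $V(\varphi,s)$ is a proper submodule,
or equivalently, if $h_{\varphi,s}(0)>0$.

\begin{definition}
A \emph{phase} of~$T$ with leading function~$f$ is a finite sum
\begin{gather}\label{eq:Phase}
\varphi=\lambda f+\sum_j\lambda^{s_j}f_j,\qquad f,f_j\in K,\quad \delta f\ne0,\quad s_j\in\mathbb Q\cap(0,1),
\end{gather}
such that the pair $(\varphi,0)$ is admissible.
\end{definition}

\begin{remark}\label{rem:Lattice}
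This notion does not depend on the generators of~$T$.
Let $O:=\{a\in F\mid\deg a\leqslant0\}$, let $\mathfrak m$ be the maximal ideal of~$O$,
and let $\Gamma$ be the $O[\delta]$-submodule of $\DD_F^p/J^\varphi$ generated by the~$e_j$.
Then $\Gamma/\mathfrak m\Gamma=\DD^p/V(\varphi,0)$.
This quotient vanishes if and only if $\Gamma=\lambda^{-\varepsilon}\Gamma$ for some $\varepsilon>0$,
that is, $\Gamma=\DD_F^p/J^\varphi$.
The last equality means that $\DD_F^p/J^\varphi$, which is the twist of $F\otimes T$ by~$\varphi$,
is finitely generated over~$O[\delta]$.
\end{remark}

For a subspace $V\subseteq K[\xi]^p$, denote by~$V^-$ the span of the lowest homogeneous components of its elements.
If $V$ is a submodule, then $V^-$ is proper if and only if the origin lies in the support of $K[\xi]^p/V$.

\begin{lemma}\label{lem:Initial}
{\rm(i)} If $0\leqslant s'\leqslant s$, then $h_{\varphi,s'}\leqslant h_{\varphi,s}$.
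The values of~$s$ for which $(\varphi,s)$ is admissible, if there are any, form a closed half-line.

{\rm(ii)} If $s>0$ and $g\in K$, then $V(\varphi+\lambda^sg,s)=\{v(\xi+\delta g)\mid v\in V(\varphi,s)\}$.

{\rm(iii)} If $s>0$, then $V(\varphi,s-\varepsilon)=V(\varphi,s)^-$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
(i) Let $W\subseteq J^\varphi$ be spanned by lifts of a basis of $V(\varphi,s)_{\leqslant k}$.
By~\eqref{eq:DimIn}, $\ini_sW=V(\varphi,s)_{\leqslant k}$.
Thus, for $P\in W$, no term of order greater than~$k$ attains $\deg_sP$, and this remains true when $s$ decreases.
Hence $\ini_{s'}W\subseteq V(\varphi,s')_{\leqslant k}$, and \eqref{eq:DimIn} gives the inequality.
The half-line is closed because $\ini_sP=e_j$ implies $\ini_{s+\varepsilon}P=e_j$ for small~$\varepsilon$.

(ii) This follows from $\ini_s(\delta+\lambda^s\delta g)^\alpha=(\xi+\delta g)^\alpha$.

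(iii) Put $H_k:=(\ini_sJ^\varphi_{\leqslant k})^-$ and $H'_k:=\ini_{s-\varepsilon}J^\varphi_{\leqslant k}$, where $0<\varepsilon<s$.
Both spaces have the dimension of $J^\varphi_{\leqslant k}$.
We have $H_k+\sum_i\xi_iH_k\subseteq H_{k+1}$, and similarly for~$H'_k$.
The module $\bigoplus_kH_kz^k$ over the polynomial ring $K[z,z\xi]$ is finitely generated,
so the first inclusion is an equality for all~$k$ starting from some~$k_0$.
Choose $P_1,\dots,P_l\in J^\varphi_{\leqslant k_0}$ such that the lowest components of $\ini_sP_i$ form a basis of~$H_{k_0}$.
For small~$\varepsilon$ these components are $\ini_{s-\varepsilon}P_i$.
Then $H_k\subseteq H'_k$ for $k=k_0$ and, by induction, for all $k\geqslant k_0$.
Equality of dimensions gives $H_k=H'_k$, and we take the union over~$k$.
\end{proof}

We use Gabber's theorem in the following form~\cite[Theorem~II]{gabb}.
\emph{Let $A$ be an algebra over $\mathbb Q[\hbar]/(\hbar^2)$ such that $A/\hbar A$ is commutative and Noetherian,
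and let $N$ be a finitely generated $A$-module.
If $A$ and $N$ are free over $\mathbb Q[\hbar]/(\hbar^2)$,
then the radical of the annihilator of $N/\hbar N$ in $A/\hbar A$
is closed under the bracket induced by $\hbar^{-1}[\cdot,\cdot]$.}

\begin{lemma}\label{lem:Step}
Let $\varphi$ be a polynomial in a rational power $\lambda^{1/q}$, let $s>0$ be rational, and let $(\varphi,s)$ be admissible.
Then there is $g\in K$ such that $(\varphi+\lambda^sg,s-\varepsilon)$ is admissible for small $\varepsilon>0$.
If the support of $K[\xi]^p/V(\varphi,s)$ has positive dimension, then one can take $\delta g\ne0$.
\end{lemma}

\begin{proof}
Enlarging~$q$, write $s=a/q$ with $a\in\mathbb N$, and put $t:=\lambda^{-1/q}$ and $\hbar:=t^a$.
Let $A\subset\DD_F$ be the ring generated by $K$, $\hbar$ and the~$\hbar\delta_i$.
Then $A/\hbar A=K[\xi]$, and the commutator induces the Poisson bracket of Section~\ref{sec:Modules}.
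Let $N$ be the image of~$A[t]^p$ in $\DD_F^p/J^\varphi$.
It is finitely generated over~$A$, and $t$ acts on it injectively.

Each space $J^\varphi_{\leqslant k}$ is defined over~$K(t)$.
The elimination proving~\eqref{eq:DimIn} can therefore be performed over~$K(t)$,
after which the denominators, which do not vanish at $t=0$, can be cleared.
This shows that $N/tN=K[\xi]^p/V(\varphi,s)$.
The module $N/\hbar N$ has a finite filtration with the factors $t^jN/t^{j+1}N\simeq N/tN$, so it has the same support.
By Gabber's theorem for $A/\hbar^2A$ and $N/\hbar^2N$, the ideal of this support is closed under the bracket.
Lemma~\ref{lem:Jacobi} gives $g$ with $\delta g$ in the support, and it remains to apply Lemma~\ref{lem:Initial}(ii) and~(iii).
\end{proof}

\begin{theorem}\label{thm:Phase}
Every finitely generated $\DD$-module $T$ with $d(T)\geqslant1$ has a phase.
\end{theorem}

\begin{proof}
By~\eqref{eq:DimIn}, $V(0,1)$ is spanned by the principal symbols of elements of~$J$,
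so the corresponding support has dimension~$d(T)$.
By Lemma~\ref{lem:Step}, the set~$\Phi$ of admissible pairs $(\varphi,s)$
with $\varphi$ of the form~\eqref{eq:Phase} and $0<s<1$ is not empty.

Every pointwise descending sequence $h_1\geqslant h_2\geqslant\cdots$ of Hilbert functions of quotients of~$K[\xi]^p$ stabilizes.
Indeed, $h_i$ corresponds to a monomial submodule~$U_i$.
After passing to a subsequence, the $U_i$ stabilize in each degree to a submodule~$U$, whose function is $\lim h_i$.
Since $U$ is finitely generated, $U\subseteq U_i$ and thus $h_i\leqslant\lim h_i$ for large~$i$.

Hence we can choose $(\varphi,s)\in\Phi$ for which $h:=h_{\varphi,s}$ is minimal with respect to the pointwise order.
Fix $q$ with $\varphi\in K[\lambda^{1/q}]$, and let $s_*$ be the least number for which $(\varphi,s_*)$ is admissible.
If $s_*=0$, we are done. Suppose that $s_*>0$ and put $V:=V(\varphi,s_*)$.
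By Lemma~\ref{lem:Initial}(i), $h_{\varphi,s_*}=h$.
By Lemma~\ref{lem:Initial}(iii) and the choice of~$s_*$, the submodule~$V$ is not homogeneous.

The automorphism $\lambda^r\mapsto{\rm e}^{2\pi{\rm i}qr}\lambda^r$, $r\in\mathbb R$, of~$F$ preserves~$J^\varphi$.
Consequently, $V$ is invariant under the scaling $\xi\mapsto\zeta\xi$, where $\zeta:={\rm e}^{2\pi{\rm i}qs_*}$.
As $V$ is not homogeneous, $\zeta$ has finite order, and $s_*$ is rational.

Lemma~\ref{lem:Step} now gives $\varphi':=\varphi+\lambda^{s_*}g$ with $(\varphi',s_*-\varepsilon)\in\Phi$.
Put $V':=V(\varphi',s_*)$.
By Lemma~\ref{lem:Initial} and the minimality of~$h$, both $V'$ and~$V'^-$ have the Hilbert function~$h$.
The dimension of $(V'^-)_{\leqslant k}$ equals that of the space of truncations at degree~$k$ of elements of~$V'$,
and the latter space contains~$V'_{\leqslant k}$.
Thus $V'$ is closed under truncations, that is, it is homogeneous.
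In other words, $V$ is invariant under the operator $\sum_i(\xi_i-\theta_i)\p_{\xi_i}$ with $\theta=\delta g$.

The points $\theta\in K^\nu$ with this property form an affine subspace.
It is invariant under multiplication by~$\zeta$, and it does not contain the origin since $V$ is not homogeneous.
Therefore $\zeta=1$, which means that $qs_*\in\mathbb Z$.
We can thus replace $(\varphi,s)$ by $(\varphi',s_*-\varepsilon)$ without changing $h$ and~$q$, and this decreases~$s_*$.
All positive values of~$s_*$ that occur lie in $q^{-1}\mathbb Z$, so after at most $q$ steps we reach $s_*=0$.
\end{proof}

\begin{remark}
For $\nu=2$, Theorem~\ref{thm:Phase} is essentially due to Grigoriev~\cite{grig},
who also remarks that his series solutions need not exist in more variables.
For the phases defined above, no obstruction arises once $d(T)\geqslant1$.
It is essential here that $V(\varphi,s)$ contains the initial forms of all differential consequences of the system,
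not only those of the given equations.
\end{remark}

\section{Products of solutions}\label{sec:Products}

An element of $M_1\otimes M_2$ is a bilinear differential expression in solutions of two linear systems.
We study when such an expression satisfies as many equations as one of its factors.

Let $f\in K$ and, say, $\delta_\nu f\ne0$.
Complete the frame to a commuting basis and put
$\delta'_\nu:=(\delta_\nu f)^{-1}\delta_\nu$ and $\delta'_i:=\delta_i-(\delta_if)\delta'_\nu$ for $i\ne\nu$.
The commutators of these derivations are multiples of~$\delta_\nu$ that annihilate~$f$, so they vanish.
We have $[\delta'_\nu,f]=1$ and
\begin{gather}\label{eq:Decomposition}
\DD=\bigoplus_{j\geqslant0}(\delta'_\nu)^j\DD^f,\qquad\mbox{where}\quad\DD^f:=K[\delta'_1,\dots,\delta'_{\nu-1}]
\end{gather}
is the centralizer of~$f$ in~$\DD$.
For an element~$v$ of a $\DD$-module, \eqref{eq:Decomposition} implies
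\begin{gather}\label{eq:Restriction}
d(\DD v)\leqslant d(\DD^fv)+1,\qquad d(\DD^fv')\leqslant d(\DD^fv)\quad\mbox{for all}\quad v'\in\DD v.
\end{gather}
The second inequality holds because the $\DD^f$-modules $\sum_{j\leqslant l}(\delta'_\nu)^j\DD^fv$, $l\in\mathbb N_0$,
exhaust $\DD v$, and their successive factors are quotients of~$\DD^fv$.

\begin{lemma}\label{lem:Limit}
Let $\varphi$ be a phase of~$T$ with leading function~$f$, and let $M_1$ be any $\DD$-module.
Let $w=\sum_{j=1}^pa_j\otimes b_j\in M_1\otimes T$, where the~$a_j$ are linearly independent and the~$b_j$ generate~$T$,
and let $I\subseteq\DD$ be the annihilator of~$w$.
Then the left ideal $I_\infty:=\ini_0I^\varphi$ annihilates a nonzero element $v\in\sum_jKa_j$, and
\[
d(\DD^fv)\leqslant d(\DD w)-1.
\]
\end{lemma}

\begin{proof}
Present $T=\DD^p/J$ by means of the generators~$b_j$ and use the notation of Remark~\ref{rem:Lattice}.
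The twist by~$\varphi$ is an $F$-linear bijection of $M_1\otimes(\DD_F^p/FJ)$ onto $M_1\otimes(\DD_F^p/J^\varphi)$
that transforms $\delta_i$ into $\delta_i+\delta_i\varphi$.
Hence $I^\varphi$ annihilates the element $\sum_ja_j\otimes e_j$ of $M_1\otimes\Gamma$,
and $I_\infty$ annihilates its image in $M_1\otimes(\Gamma/\mathfrak m\Gamma)$.
Since $\Gamma/\mathfrak m\Gamma\ne0$, there is a nonzero homomorphism $g\colon\Gamma/\mathfrak m\Gamma\to K$.
The element $v:=\sum_jg(e_j)a_j$ is nonzero and is annihilated by~$I_\infty$.

The derivation $\p_\lambda$ of~$F$ acts on $\DD_F$ coefficientwise and preserves~$FI$.
Checking on generators, we find
\begin{gather}\label{eq:LambdaDerivative}
\p_\lambda(P^\varphi)=(\p_\lambda P)^\varphi+[P^\varphi,\p_\lambda\varphi],\qquad P\in\DD_F.
\end{gather}
Thus $[P,\p_\lambda\varphi]-\p_\lambda P\in I^\varphi$ for all $P\in I^\varphi$.
If $\deg_0P=0$, then this operator reduces modulo~$\mathfrak m$ to $[\ini_0P,f]$,
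because $\p_\lambda$ lowers degrees and $\p_\lambda\varphi\equiv f\bmod\mathfrak m$.
Therefore $[I_\infty,f]\subseteq I_\infty$.

The map $P\mapsto\delta'_\nu[P,f]$ preserves~$I_\infty$
and acts on the $j$th summand in~\eqref{eq:Decomposition} as multiplication by~$j$.
So $I_\infty$ is the sum of its intersections with these summands,
and repeated commutation with~$f$ shows that $I_\infty=\bigoplus_j(\delta'_\nu)^jI'$ with $I':=I_\infty\cap\DD^f$.
By~\eqref{eq:DimIn}, $\dim(I_\infty)_{\leqslant k}\geqslant\dim I_{\leqslant k}$ for all~$k$.
Hence
$d(\DD^fv)+1\leqslant d(\DD^f/I')+1=d(\DD/I_\infty)\leqslant d(\DD/I)=d(\DD w)$.
\end{proof}

For constant coefficients, the next theorem corresponds to the fact that
irreducible affine varieties with $\dim(Y_1+Y_2)=\dim Y_1$
exist only if $Y_1$ is a cylinder along at least $\dim Y_2$ independent directions.

\begin{theorem}\label{thm:Product}
Let $M_1$ and $M_2$ be $\DD$-modules, and let $d_1,d_2\in\mathbb N_0$ be such that
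$d(\DD a)\geqslant d_i$ for all nonzero $a\in M_i$, $i=1,2$.
Suppose that $0\ne w\in M_1\otimes M_2$ and $d(\DD w)\leqslant d_1$.
Then there are a frame of length $\nu-d_2$, with ring $\DD'\subseteq\DD$, and a nonzero $w'\in\DD w$
such that $d(\DD'w')\leqslant d_1-d_2$.
\end{theorem}

\begin{proof}
We use induction on~$d_2$, the case $d_2=0$ being trivial.
Let $d_2\geqslant1$. Replacing~$w$, we can assume that $N:=\DD w$ is critical.
Write $w=\sum_{j=1}^pa_j\otimes b_j$, where both families are linearly independent.
The module $T:=\sum_j\DD b_j$ has a phase by Theorem~\ref{thm:Phase}.
Lemma~\ref{lem:Limit} gives $f$ and a nonzero $v\in\sum_jKa_j$ with $d(\DD^fv)\leqslant d_1-1$.

Each $g\in\Hom_\DD(T,K)$ defines a homomorphism $N\to M_1$, $w\mapsto\sum_jg(b_j)a_j$.
By Lemma~\ref{lem:Separation}, the vectors $(g(b_1),\dots,g(b_p))$ span~$K^p$.
Hence $v$ lies in the image of a homomorphism $N^p\to M_1$.
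This image has a finite filtration whose factors are quotients of~$N$.
The first nonzero intersection~$S$ of~$\DD v$ with a term of the filtration embeds in a quotient of~$N$.
Since $d(S)\geqslant d_1\geqslant d(N)$ and $N$ is critical, this quotient is $N$ itself.
By~\eqref{eq:Restriction}, any nonzero element~$w_1$ of the image of~$S$ in~$N$ satisfies $d(\DD^fw_1)\leqslant d_1-1$.
Again by~\eqref{eq:Restriction}, the $\DD^f$-modules $M_1$ and~$M_2$ satisfy the assumptions with $d_1-1$ and $d_2-1$.
It remains to apply the induction hypothesis to~$w_1$.
\end{proof}

\begin{corollary}\label{cor:Product}
Let $M_1$ and~$M_2$ be the modules of determined systems $\LL_1$ and~$\LL_2$.
If $d(\DD w)\leqslant n-1$ for some nonzero $w\in M_1\otimes M_2$,
then $\LL_1$ and~$\LL_2$ have integrals along the same vector field.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:Pure}, Theorem~\ref{thm:Product} applies with $d_1=d_2=n-1$.
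It gives a vector field $X\ne0$ and a nonzero $K[X]$-submodule of $M_1\otimes M_2$ that is finite-dimensional over~$K$.
Every nonzero finite-dimensional $K[X]$-module contains a nonzero element annihilated by~$X$,
by Lemma~\ref{lem:Separation} applied to its dual.
So $X\sum_ja_j\otimes b_j=0$ for some nonempty linearly independent families $(a_j)$ and~$(b_j)$.
The Leibniz rule shows that $\sum_jKa_j$ and $\sum_jKb_j$ are invariant under~$X$,
and each of them therefore contains an integral along~$X$.
\end{proof}

\section{Generalized symmetries}\label{sec:GenSyms}

\begin{theorem}\label{thm:Finite}
Let $\LL$ be a determined linear system with analytic coefficients.

{\rm(i)} If $\LL$ and~$\LL^\dag$ have no common hidden parameter,
then for every~$k$ the space~$\Lambda^k$ of linear generalized symmetries of~$\LL$ of order at most~$k$ is finite-dimensional.

{\rm(ii)} The spaces $\Lambda^k(\LL,\tilde\LL)$ are finite-dimensional for all~$k$
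and all determined systems~$\tilde\LL$ on subdomains of~$\Omega$
if and only if $\LL$ has no hidden parameter.
\end{theorem}

\begin{proof}
Suppose that $\Lambda^k(\LL,\tilde\LL)$ is infinite-dimensional.
Shrinking~$\Omega$ if necessary, take $T$ and~$\eta$ from Lemma~\ref{lem:Transfer}(i),
and let $\varphi$ be a phase of~$T$ with leading function~$f$.
By Lemma~\ref{lem:Limit} and~\eqref{eq:DimEta}, there is a nonzero $v\in M^{\tilde m}$ with $d(\DD^fv)\leqslant n-2$.
Since $d(\DD^f)=n-1$, a nonzero operator from~$\DD^f$ annihilates all components of~$v$.
Thus $f$ is a hidden parameter of~$\LL$.

If $\tilde\LL=\LL$, then the coefficients of the tuple~$\eta^\dag$ from Lemma~\ref{lem:Adjoint} also generate~$T$.
The same argument with the same phase shows that $f$ is a hidden parameter of~$\LL^\dag$. This proves~(i).

To complete the proof of~(ii), let $v$, $P$ and $f$ be as in Definition~\ref{def:Main}.
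Then $f^jv$, $j\in\mathbb N_0$, are linearly independent substitutions of the same order
from~$\LL$ to the scalar equation with the operator~$P$.
\end{proof}

An integral of the adjoint system gives a family of solutions depending on an arbitrary function of $n-1$ arguments.

\begin{lemma}\label{lem:Driver}
If $\LL^\dag$ has an integral along~$X$, then there is a column~$R$ of $m$ operators, not all in~$\DD X$,
such that all entries of~$LR$ lie in~$\DD X$.
\end{lemma}

\begin{proof}
We have $XQ=SL^\dag$ for some rows $Q$ and~$S$ with $Q\notin\DD^mL^\dag$.
Choose a function $\varrho\ne0$ with $X^\dag\varrho=0$, so that $X^\dag\circ\varrho=-\varrho X$,
and put $R:=S^\dag\circ\varrho$.
Then $LR=-Q^\dag\varrho X$.
If $R=R'X$, then $Q^\dag=-LR'\varrho^{-1}$, which contradicts $Q\notin\DD^mL^\dag$.
\end{proof}

\begin{theorem}\label{thm:Nonlinear}
Let $\LL$ be a determined linear system with analytic coefficients.

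{\rm(i)} The system~$\LL$ has a nonlinear generalized symmetry if and only if
$\LL$ and~$\LL^\dag$ have integrals along the same vector field.

{\rm(ii)} The following are equivalent:
$\LL$ has a nonlinear cosymmetry;
there is a nonlinear substitution from~$\LL$ to some determined linear system;
$\LL$ has an integral.
\end{theorem}

\begin{proof}
Given a nonlinear substitution from~$\LL$ to~$\tilde\LL$, take $\eta$ from Lemma~\ref{lem:Transfer}(ii).
In view of~\eqref{eq:DimEta}, Corollary~\ref{cor:Product} applies to a nonzero component of~$\eta$, and $\LL$ has an integral.
If $\tilde\LL=\LL$, then Lemma~\ref{lem:Adjoint} with $T=M$ gives a nonzero $\eta^\dag\in(M^\dag\otimes M)^m$ with $L^\dag\eta^\dag=0$.
By the same corollary, $\LL^\dag$ and~$\LL$ have integrals along a common vector field.

Conversely, let $v$ be an integral of~$\LL$ along~$X$, and let $\tilde\LL^\dag$ also have an integral along~$X$.
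Take the column~$R$ from Lemma~\ref{lem:Driver} for~$\tilde\LL$.
Since $X(v^2)=0$ on solutions of~$\LL$, the tuple $R(v^2)$ is a substitution from~$\LL$ to~$\tilde\LL$.
Its second differential is $2R(v\otimes v)$.
The module $\DD(v\otimes v)$ is a quotient of $\DD/\DD X$,
which is critical of degree $n-1$ because its module of symbols is a domain.
On the other hand, a homomorphism $g\colon M\to K$ with $g(v)\ne0$, applied to the second factor,
maps $\DD(v\otimes v)$ onto~$\DD v$, and $d(\DD v)=n-1$.
Hence the annihilator of $v\otimes v$ is exactly~$\DD X$, and $R(v^2)$ is nonlinear.
The choices $\tilde\LL=\LL$ and $\tilde\LL=\LL^\dag$ complete the proofs of~(i) and~(ii).
\end{proof}

\begin{corollary}\label{cor:CL}
A linear system of Kovalevskaya form with analytic coefficients has no integrals if and only if
each of its local conserved currents is equivalent to one that is at most quadratic in~$u$ and its derivatives.
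\end{corollary}

\begin{proof}
For such systems, conservation laws are determined by their characteristics, which are cosymmetries
\cite[Theorem~4.26 and Section~5.3]{olve}.
Suppose that there are no integrals and ${\rm Div}\,C=\gamma\cdot Lu$. Then $\gamma$ is affine on solutions.
The Taylor polynomial of degree two of~$C$ at a local solution is a conserved current
whose characteristic is the Taylor polynomial of degree one of~$\gamma$, so it is equivalent to~$C$.
Conversely, let $Xv=SLu$ with $v\ne0$, and let $X^\dag\varrho=0$, $\varrho\ne0$.
The current $\varrho v^3(X^1,\dots,X^n)$ has the characteristic $3S^\dag(\varrho v^2)$,
which is nonlinear by the proof of Theorem~\ref{thm:Nonlinear}.
\end{proof}

\begin{remark}
For real systems, integrals and hidden parameters may be complex, as for the Laplace equation in the plane.
The conclusions nevertheless concern real symmetries.
Indeed, linear and quadratic symmetries of a fixed order are the solutions of linear systems with real-analytic coefficients.
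Whether the solution space of such a system is nonzero, and whether it is finite-dimensional,
can be read off from its module.
By the Riquier--Janet theory, the answers are the same at generic real and generic complex points,
and in the finite-dimensional case the smooth solutions near a generic point are analytic.
\end{remark}

\section{Particular classes of equations}\label{sec:Classes}

We call a scalar equation $Lu=0$ of positive order \emph{strongly irreducible}
if no nonzero element of~$M$ is annihilated by a nonzero operator of order less than $\ord L$.

\begin{theorem}\label{thm:Irreducible}
For a strongly irreducible equation, all the spaces~$\Lambda^k$ are finite-dimensional
if and only if the operator~$L$ has no parameter.
If $\ord L\geqslant2$, then the equation has no nonlinear generalized symmetries or cosymmetries.
\end{theorem}

\begin{proof}
A parameter~$f$ gives the symmetries $f^ju$, $j\in\mathbb N_0$, of order zero.
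Conversely, let $\Lambda^k$ be infinite-dimensional, and take $\eta$ and~$\varphi$ as in the proof of Theorem~\ref{thm:Finite}.
By Lemma~\ref{lem:Limit}, the operator $\ini_0L^\varphi$ annihilates a nonzero element of~$M$.
The difference $L^\varphi-L$ is a sum of positive powers of~$\lambda$ multiplied by operators of order less than $\ord L$.
If it were nonzero, then $\ini_0L^\varphi$ would have order less than $\ord L$, which is impossible.
So $L^\varphi=L$, and \eqref{eq:LambdaDerivative} gives $[L,\p_\lambda\varphi]=0$.
The leading term of this equality is $[L,f]=0$.
The last claim follows from Theorem~\ref{thm:Nonlinear}, since strong irreducibility excludes integrals when $\ord L\geqslant2$.
\end{proof}

The above assumptions can often be checked on symbols.
Assign positive integer weights to $\p_1,\dots,\p_n$,
and let $\sigma$ be the determinant of the symbol of the part of~$L$ of the highest weight.

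\begin{lemma}\label{lem:Symbol}
Let $L$ be a square matrix with $\sigma\ne0$. Then $\LL$ is determined, and the following holds.

{\rm(i)} If $\sigma$ has no factor of degree one in~$K[\xi]$, then $\LL$ has no integrals.

{\rm(ii)} If the weights are equal and no irreducible factor of~$\sigma$ is invariant under the translations along a line,
then $\LL$ has no hidden parameters.

{\rm(iii)} If $L$ is scalar and $\sigma$ is irreducible in~$K[\xi]$, then $\LL$ is strongly irreducible.
\end{lemma}

\begin{proof}
The graded ring of~$\DD$ for the weight filtration is~$K[\xi]$, and $\sigma$ annihilates ${\rm gr}\,M$.
The support of ${\rm gr}\,T$ does not depend on the good filtration of a module~$T$,
has dimension~$d(T)$ and can only decrease on passing to submodules and quotients.
In particular, $d(M)<n$, so $\LL$ is determined.
If $0\ne v\in M$ and $Pv=0$ with $P\ne0$, then by Lemma~\ref{lem:Pure}
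the polynomial~$\sigma$ and the symbol of~$P$ have a common irreducible factor.
For $P=X$ this factor has degree one.
For equal weights and $[P,f]=0$, it is invariant under the translations along~${\rm d}f$.
This proves (i) and~(ii).
In case~(iii), ${\rm gr}\,M=K[\xi]/(\sigma)$ is a domain, so $M$ is critical.
Every nonzero submodule of~$M$ then has the same multiplicity as~$M$, which is $\ord L$,
and cannot be a quotient of $\DD/\DD P$ with $\ord P<\ord L$.
\end{proof}

Thus finiteness and linearity hold, for instance, for the Dirac equation in at least three variables
with arbitrary analytic metric and lower-order terms.

\begin{corollary}\label{cor:Evolution}
A scalar linear evolution equation $u_t=Hu$ with analytic coefficients, $\ord H\geqslant2$ and any number of space variables
has no nonlinear generalized symmetries or cosymmetries.
All its spaces $\Lambda^k$ are finite-dimensional if and only if $\p_t-H$ has no parameter.
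\end{corollary}

\begin{proof}
Give $\p_t$ the weight $\ord H$ and the space derivatives the weight one.
Then $\sigma=\tau-\sigma_H(\xi)$ is irreducible, and Theorem~\ref{thm:Irreducible} applies.
\end{proof}

For second-order equations, no irreducibility assumption is needed.
Write $L=\sum_{i,j}\p_i\circ g^{ij}\p_j+X_0+c$ with a symmetric matrix $(g^{ij})\ne0$ and a vector field~$X_0$,
and put $X_i:=\sum_jg^{ij}\p_j$.
The parameters of~$L$ are the common first integrals of $X_0,\dots,X_n$.
Their absence is thus H\"ormander's bracket condition at a generic point.

\begin{theorem}\label{thm:SecondOrder}
For a scalar linear second-order equation with analytic coefficients in $n\geqslant3$ variables,
of any rank and signature, the following are equivalent:
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] the vector fields $X_0,\dots,X_n$ and their iterated brackets span the tangent space at a generic point;
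\item[\rm(b)] all the spaces $\Lambda^k$ are finite-dimensional.
\end{enumerate}
Under these conditions, the equation has no nonlinear generalized symmetries.
\end{theorem}

\begin{proof}
We first show that $L$ has a parameter whenever $\LL$ and~$\LL^\dag$ have integrals along the same field~$X$.
Choose coordinates $(x,y_1,\dots,y_{n-1})$ with $X=\p_x$ and write
\[
L=L_2+\p_x\circ(Y+\alpha\p_x+\beta)+Z+\gamma,
\]
where $L_2$ contains only second derivatives in~$y$, and the vector fields $Y$ and~$Z$ contain only derivatives in~$y$.
We identify these vector fields with their symbols.
The module $\DD/\DD X$ consists of operators in~$\p_y$, on which $\p_x$ acts by differentiating coefficients.
By Lemma~\ref{lem:Driver}, it contains nonzero elements $R$ and~$R'$ with $LR=0$ and $L^\dag R'=0$.
Let $r$ and~$r'$ be their principal symbols.
The terms of order $\ord R+2$ give $L_2=0$.
Then $L^\dag$ has the same form as~$L$, with the same~$Y$ and with $-Z-Y_x$ in place of~$Z$.
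The terms of the next order give
\[
(Yr)_x+Zr=0,\qquad Yr'_x-Zr'=0,\qquad\mbox{and hence}\qquad(Yrr')_x=0.
\]
If $Y=0$, then $Z=0$, and $y_1$ is a parameter.
Otherwise $Y$ and~$r'$ divide a nonzero polynomial that does not depend on~$x$.
A polynomial has finitely many divisors up to scalar factors, so near a generic point
$Y=aY_0$ and $r'=br'_0$, where $a$ and~$b$ are functions, and $Y_0$ and~$r'_0$ do not depend on~$x$.
Then $Z=(ab_x/b)Y_0$.
Since $n-1\geqslant2$, the field~$Y_0$ has a nonconstant first integral~$f(y)$, which is a parameter of~$L$.

In view of Theorem~\ref{thm:Nonlinear}(i), this proves that (a) excludes nonlinear symmetries.
It is clear that (b) implies~(a).
Suppose that (b) fails, and take $\eta$, $\eta^\dag$ and~$\varphi$ as in the proof of Theorem~\ref{thm:Finite}.
If $L^\varphi=L$, then $f$ is a parameter, as in the proof of Theorem~\ref{thm:Irreducible}.
Otherwise $\ini_0L^\varphi$ has order at most one.
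It annihilates a nonzero element of~$M$, so it equals $X+c_1$ with a vector field $X\ne0$.
This field is the leading coefficient in~$\lambda$ of $2\sum_i(\p_i\varphi)X_i$, which is the first-order part of $L^\varphi-L$.
The operator $(L^\dag)^\varphi-L^\dag$ has the same first-order part,
and $\ini_0(L^\dag)^\varphi$ annihilates a nonzero element of~$M^\dag$.
Hence $\ini_0(L^\dag)^\varphi=X+c_2$.
Multiplying the two elements by nonzero solutions of the equations $X\varrho=c_1\varrho$ and $X\varrho=c_2\varrho$, respectively,
we obtain integrals of $\LL$ and~$\LL^\dag$ along~$X$.
By the first part of the proof, (a) fails.
\end{proof}

\begin{remark}
Theorem~\ref{thm:SecondOrder} and Corollary~\ref{cor:Evolution} cover
all analytic equations from the classes~$\mathcal U_n$ of (ultra)parabolic equations considered in~\cite[Section~6]{PKP},
as well as all analytic sub-Laplacians in dimension at least three.
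The equation $u_{xy}=0$ shows that the restriction $n\geqslant3$ is necessary.
The adjoint system cannot be omitted from Theorem~\ref{thm:Nonlinear}(i).
Indeed, the equation $(u_y+xu_z)_x=0$ has the integral $u_y+xu_z$ and hence nonlinear cosymmetries,
but it satisfies~(a) and has no nonlinear symmetries.
\end{remark}

\section{Generation by Lie symmetries}\label{sec:Generation}

As in~\cite{PKP}, a \emph{Lie-symmetry operator} is a first-order linear operator~$Q$
such that $Qu$ is the characteristic of a Lie symmetry.
We say that the generalized symmetries of a system are \emph{generated by Lie symmetries}
if each of them has, up to adding a solution, the characteristic $Qu$
with $Q$ in the associative algebra generated by the Lie-symmetry operators.

Let $S_1,\dots,S_l$ be $m\times m$ matrices of differential operators in $x=(x_1,\dots,x_d)$ with polynomial coefficients.
Denote by~$\mathcal Z$ their common centralizer in the algebra of matrix differential operators in~$x$
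whose coefficients are germs of functions of~$x$.
Consider the evolution system
\begin{gather}\label{eq:Model}
u_t=Hu,\qquad H:=\p_z^2+z^N+\sum_{j=1}^lz^jS_j,\qquad N:=2l+3.
\end{gather}
The next proof uses weights in the manner of Dixmier~\cite{dixm}.

\begin{lemma}\label{lem:Model}
The system~\eqref{eq:Model} has no nonlinear generalized symmetries.
Its linear symmetries are $Qu$, where $Q$ is a polynomial in~$H$ with coefficients in~$\mathcal Z$.
\end{lemma}

\begin{proof}
Give $\p_t$, $\p_z$ and $\p_{x_i}$ the weights $2\omega$, $\omega$ and~$1$ with large~$\omega$.
Then $\sigma=(\tau-\zeta^2)^m$, and the first claim follows from Lemma~\ref{lem:Symbol}(i) and Theorem~\ref{thm:Nonlinear}.

A linear symmetry is given by an operator $Q=\sum_ic_i\p_z^i$ with $Q_t=[H,Q]$,
where the~$c_i$ are matrix operators in~$\p_x$.
The coefficient of $\p_z^{i+1}$ in this equation expresses $2\p_zc_i$ through the~$c_{i'}$ with $i'>i$.
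By downward induction, all $c_i$ are polynomials in~$z$.

Now put $\wt z=2$ and $\wt\p_z=N$, and give $t$, $x$ and~$\p_x$ the weight zero.
Denote by~$\bar Q$ the part of~$Q$ of the highest weight, with $\zeta$ written for~$\p_z$.
Thus $\bar H=h:=\zeta^2+z^N$.
Since $\wt(z^jS_j)\leqslant N-3$, for any operator~$Q$ polynomial in~$z$ the weight of $[H,Q]-Q_t$ is at most $\wt Q+N-2$,
and the part of this weight is $\mathrm V\bar Q$, where $\mathrm V:=2\zeta\p_z-Nz^{N-1}\p_\zeta$.

The field~$\mathrm V$ is tangent to the irreducible curve $h=1$, which is hyperelliptic of genus $l+1$.
A weighted homogeneous polynomial annihilated by~$\mathrm V$ is constant on this curve
and is thus a multiple of a power of~$h$.
Moreover, the equation $\mathrm Vp=z^jh^\mu$ with $0\leqslant j\leqslant l$ has no polynomial solutions.
Otherwise the nonzero holomorphic differential $z^j{\rm d}z/(2\zeta)$ on the compactified curve would be exact.

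Successively subtracting leading parts, we write a symmetry operator as $Q=\sum_\mu q_\mu H^\mu+Q'$.
Here the~$q_\mu$ do not involve $z$ and~$\p_z$, and either $Q'=0$ or $\mathrm V\bar Q'\ne0$.
The determining equation becomes
\[
[H,Q']-Q'_t=\sum_\mu\Big(\p_tq_\mu-\sum_{j=1}^lz^j[S_j,q_\mu]\Big)H^\mu.
\]
The products $z^jh^\mu$ with $0\leqslant j\leqslant l$ have pairwise distinct weights.
If one of the operators $\p_tq_\mu$ and $[S_j,q_\mu]$ were nonzero,
we would get $\mathrm V\bar Q'=Ez^jh^\mu$ with an operator coefficient $E\ne0$, which is impossible.
Hence all~$q_\mu$ belong to~$\mathcal Z$, and $Q'=0$. The converse is obvious.
\end{proof}

\begin{theorem}\label{thm:Undecidable}
For every recursively enumerable set $\mathcal A\subseteq\mathbb N_0$ there is a linear evolution system $u_t=H_\kappa u$,
whose coefficients are polynomials over~$\mathbb Z$ in the space variables and a constant~$\kappa$,
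with the following property.
For $\kappa\in\mathbb N_0$, its generalized symmetries are generated by Lie symmetries if and only if $\kappa\notin\mathcal A$.
In particular, no algorithm decides whether the generalized symmetries
of a linear evolution system with polynomial coefficients over~$\mathbb Z$ are generated by Lie symmetries.
\end{theorem}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{mati}, there is a polynomial $P(\kappa,\alpha)$ over~$\mathbb Z$
such that $\kappa\in\mathcal A$ if and only if $P(\kappa,\alpha)=0$ for some $\alpha\in\mathbb N_0^d$.
Replacing $P$ by $P^2+(\alpha_{d+1}-2)^2$ and increasing~$d$, we can assume that $|\alpha|\geqslant2$ for all such zeros.
The maps $\theta_i\colon q\mapsto\p_i(qx_i-x_iq)$ satisfy $\theta_i\p^\alpha=\alpha_i\p^\alpha$.
Expanding $P(\kappa,\theta)$, we obtain operators $A_j$ and~$B_j$ with coefficients in $\mathbb Z[\kappa,x]$ such that
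\[
\sum_{j=1}^rA_j\p^\alpha B_j=P(\kappa,\alpha)\,\p^\alpha\quad\mbox{for all}\quad\alpha\in\mathbb N_0^d.
\]
We add the pairs $(1,0)$, $(x_i,0)$ and $(0,x_i)$, $i=1,\dots,d$, to the list of pairs $(A_j,B_j)$,
which does not change this sum.
Let $e_1,\dots,e_r$ be the standard columns and $B:=\sum_je_jB_j$. Define the $(r+1)\times2$ matrices
\[
T_0:=\begin{pmatrix}B&0\\0&0\end{pmatrix},\qquad
T_j:=\begin{pmatrix}e_j&0\\0&A_j\end{pmatrix},\quad j=1,\dots,r.
\]
Put $m:=2+(r+1)$. As $S_1,\dots,S_l$ in~\eqref{eq:Model} we take the scalar operators $\p_1,\dots,\p_d$,
the projection onto the first two components,
and the block matrices $\left(\begin{smallmatrix}0&0\\T_j&0\end{smallmatrix}\right)$, $j=0,\dots,r$.

An element of~$\mathcal Z$ is a block-diagonal matrix ${\rm diag}(U,W)$ of operators with constant coefficients
such that $WT_j=T_jU$ for all~$j$. Write
\[
U=\begin{pmatrix}p&p'\\q&p''\end{pmatrix},\qquad W=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{pmatrix},
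\]
where $W_{11}$ is of size $r\times r$. The equations with $j\geqslant1$ are
\[
W_{11}e_j=e_jp,\qquad W_{12}A_j=e_jp',\qquad W_{21}e_j=A_jq,\qquad W_{22}A_j=A_jp''.
\]
Since $0$, $1$ and all~$x_i$ occur among the~$A_j$, they mean that $W_{11}$ is the scalar matrix~$p$,
$p'=0$, $W_{12}=0$, $W_{21}=(A_1q,\dots,A_rq)$, and $W_{22}=p''$ is a constant.
The equation with $j=0$ then says that $p$ commutes with all~$B_j$, and is hence a constant, and that $\sum_jA_jqB_j=0$.
Thus $\mathcal Z$ is spanned by two complementary projections $E_1$ and~$E_2$, which correspond to $p$ and~$p''$,
and by the elements with $p=p''=0$ and $q=\p^\alpha$, where $P(\kappa,\alpha)=0$.

By Lemma~\ref{lem:Model}, a Lie-symmetry operator coincides on solutions with $q_1H+q_0$,
where $q_0,q_1\in\mathcal Z$ have order at most one.
Since $|\alpha|\geqslant2$ for all zeros of~$P$, both $q_0$ and~$q_1$ are linear combinations of $E_1$ and~$E_2$.
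Conversely, $E_1$, $E_2$ and~$\p_t$ are Lie-symmetry operators.
The Lie-symmetry operators therefore generate the algebra of polynomials in~$H$ with coefficients in $\langle E_1,E_2\rangle$.
This algebra gives all the symmetries if and only if $P(\kappa,\cdot)$ has no zeros in~$\mathbb N_0^d$.
For the last claim, take a set~$\mathcal A$ that is not recursive.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The standard computation of the generalized symmetries of a linear system has three steps~\cite[Section~6]{PKP}:
proving finiteness in each order, deducing linearity,
and comparing the linear symmetries with those generated by Lie symmetries.
The outcome of the first two steps can now be predicted without solving determining equations of positive order.
For the classes of scalar equations in Section~\ref{sec:Classes}, finiteness is equivalent to the absence of parameters.
For all determined systems, linearity is decided by the criterion of Theorem~\ref{thm:Nonlinear},
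which applies also when finiteness fails.
For example, the equation $u_t+xu_y=x^2u_{xx}$, whose symmetry algebra is the subject of a conjecture in~\cite{kovaF},
has both properties.
In contrast, Theorem~\ref{thm:Undecidable} shows that the third step cannot be made algorithmic for systems.

Several questions are not settled here.
The condition in Theorem~\ref{thm:Finite}(i) is sufficient for finiteness,
but we do not claim that it is necessary for reducible systems.
We do not know whether Theorem~\ref{thm:Undecidable} holds for scalar equations.
Finally, the proof of finiteness gives no estimate of $\dim\Lambda^k$.
For the heat, Klein--Gordon, Laplace and Kolmogorov equations this dimension grows as~$k^{2n-2}$,
and it would be interesting to know whether faster growth is possible for a determined system without hidden parameters.

\begin{thebibliography}{99}\footnotesize\itemsep=0ex

\bibitem{adle}
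Adler A., Some recursively unsolvable problems in analysis, {\it Proc. Amer. Math. Soc.} {\bf 22} (1969), 523--526.

\bibitem{ande}
Anderson I.M. and Kamran N., The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane,
{\it Duke Math. J.} {\bf 87} (1997), 265--319.

\bibitem{bjor}
Bj\"ork J.-E., {\it Rings of differential operators}, North-Holland, Amsterdam, 1979.

\bibitem{blum}
Bluman G., Simplifying the form of Lie groups admitted by a given differential equation,
{\it J. Math. Anal. Appl.} {\bf 145} (1990), 52--62.

\bibitem{dene}
Denef J. and Lipshitz L., Power series solutions of algebraic differential equations, {\it Math. Ann.} {\bf 267} (1984), 213--238.

\bibitem{dixm}
Dixmier J., Sur les alg\`ebres de Weyl, {\it Bull. Soc. Math. France} {\bf 96} (1968), 209--242.

\bibitem{east}
Eastwood M., Higher symmetries of the Laplacian, {\it Ann. of Math.} {\bf 161} (2005), 1645--1665, arXiv:hep-th/0206233.

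\bibitem{gabb}
Gabber O., The integrability of the characteristic variety, {\it Amer. J. Math.} {\bf 103} (1981), 445--468.

\bibitem{grig}
Grigoriev D., Analogue of Newton--Puiseux series for non-holonomic $D$-modules and factoring,
{\it Mosc. Math. J.} {\bf 9} (2009), 775--800, arXiv:0811.1367.

\bibitem{gubb}
Gubbiotti G., Levi D. and Scimiterna C.,
On partial differential and difference equations with symmetries depending on arbitrary functions, arXiv:1512.01967.

\bibitem{kovaH}
Koval S.D. and Popovych R.O., Point and generalized symmetries of the heat equation revisited,
{\it J. Math. Anal. Appl.} {\bf 527} (2023), 127430.

\bibitem{kovaF}
Koval S.D. and Popovych R.O., Extended symmetry analysis of (1+2)-dimensional fine Kolmogorov backward equation, arXiv:2402.08822.

\bibitem{macl}
Maclagan D. and Sturmfels B., {\it Introduction to tropical geometry}, Amer. Math. Soc., Providence, RI, 2015.

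\bibitem{mati}
Matiyasevich Yu.V., {\it Hilbert's tenth problem}, MIT Press, Cambridge, MA, 1993.

\bibitem{mcgr}
McGrail T., The model theory of differential fields with finitely many commuting derivations,
{\it J. Symbolic Logic} {\bf 65} (2000), 885--913.

\bibitem{mill}
Miller W., Jr., {\it Symmetry and separation of variables}, Addison-Wesley, Reading, MA, 1977.

\bibitem{olve}
Olver P.J., {\it Applications of Lie groups to differential equations}, second edition, Springer, New York, 1993.

\bibitem{opan}
Opanasenko S. and Popovych R.O., Generalized symmetries and conservation laws of (1+1)-dimensional Klein--Gordon equation,
{\it J. Math. Phys.} {\bf 61} (2020), 101515.

\bibitem{pavl}
Pavlov D., Pogudin G. and Razmyslov Yu.P., From algebra to analysis: new proofs of theorems by Ritt and Seidenberg,
{\it Proc. Amer. Math. Soc.} {\bf 150} (2022), 5085--5095.

\bibitem{pete}
Peterzil Y. and Steinhorn C., Definable compactness and definable subgroups of o-minimal groups,
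{\it J. London Math. Soc.} {\bf 59} (1999), 769--786.

\bibitem{PKP}
Popovych D.R., Koval S.D. and Popovych R.O.,
Generalized symmetries of remarkable (1+2)-dimensional Fokker--Planck equation, arXiv:2409.10348.

\bibitem{poposerg}
Popovych R.O. and Sergyeyev A., Conservation laws and normal forms of evolution equations,
{\it Phys. Lett. A} {\bf 374} (2010), 2210--2217, arXiv:1003.1648.

\bibitem{seid}
Seidenberg A., Abstract differential algebra and the analytic case.~II, {\it Proc. Amer. Math. Soc.} {\bf 23} (1969), 689--691.

\bibitem{shap}
Shapovalov A.V. and Shirokov I.V., Symmetry algebras of linear differential equations,
{\it Theoret. and Math. Phys.} {\bf 92} (1992), 697--703.

\bibitem{soko}
Sokolov V.V. and Zhiber A.V., On the Darboux integrable hyperbolic equations, {\it Phys. Lett. A} {\bf 208} (1995), 303--308.

\end{thebibliography}

\end{document}
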